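\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sel}{\mathfrak{sl}(2)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tR}{\widetilde R}

\begin{document}

\title[Pascal's rule and completeness at $q=0$]
{Pascal's Rule and Combinatorial Completeness\\ of the Bethe Ansatz at $q=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kuniba--Nakanishi formula for the weight multiplicities of tensor
products of $\sel$-modules is proved, together with Kirillov's fermionic
formula, by one induction on the magnon number.
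The induction rests on Pascal's rule and uses neither residues nor
Lagrange inversion.
The off-diagonal solutions of the string center equation are counted
directly, without M\"obius inversion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $W_s$ be the irreducible $\sel$-module of dimension $s+1$, or its
$q$-analogue, and consider a spin chain on
\[
W(\nu)=\bigotimes_{s\ge1}W_s^{\otimes\nu_s}.
\]
The string hypothesis sorts the solutions of the Bethe equation by
patterns $N=(N_m)$, where $N_m$ counts the strings of length $m$.
A pattern has magnon number $M=\sum_m mN_m$ and weight
$\lambda=(\sum_s s\nu_s-2M)\Lambda_1$, with $\Lambda_1$ the fundamental
weight.
At $q=1$ the formal number of solutions of pattern $N$ is a product
$K(\nu,N)$ of binomial coefficients.
Its sum over the patterns of a dominant weight $\lambda$ is the
multiplicity $[W(\nu):V_\lambda]$ of the irreducible module $V_\lambda$.
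This was shown by Bethe \cite{Be} for spin $\frac12$ and by Kirillov
\cite{K} in general.

Kuniba and Nakanishi \cite{KN1} found the counterpart at $q=0$.
There the string centers obey linear congruences, and counting the
off-diagonal solutions leads to a second expression $R(\nu,N)$.
Their main theorem, the combinatorial completeness at $q=0$, is
\begin{equation}\label{eq:intro}
\sum_{N\text{ of weight }\lambda}R(\nu,N)=\dim W(\nu)_\lambda
\qquad\text{for every }\lambda\in\Z\Lambda_1 .
\end{equation}
The terms can have either sign.
For $W(\nu)=W_1$ and $M=2$, for instance, they are $1$ and $-1$.

The proof in \cite{KN1} factorizes a truncated generating function by
means of multivariable residues, removes the truncation, and identifies
the factors by a uniqueness theorem for the $Q$-system.
It was extended to higher rank in \cite{KN2}.
The most economical treatment we know is that of Kuniba, Nakanishi and
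Tsuboi \cite{KNT}, reviewed in \cite[Section 13]{KNS}.
It is a multivariable Lagrange inversion: one inverts a nonlinear change
of variables, computes its Jacobian, applies Jacobi's residue formula,
and passes from finite to infinite $Q$-systems.

\subsection{Present work}

We replace all of these steps by an induction on $M$.
The idea is to let the $\nu_s$ be arbitrary integers, so that $\nu$
ranges over a group, and to regard the difference of the two sides of
Kirillov's formula as a function on that group.
If the formula is known for smaller $M$, then Pascal's rule gives this
function so many periods that it is constant.
The constant is zero, because for $2M-1$ sites of spin $\frac12$ every
term of the fermionic sum vanishes, and so does the other side.
Since $R$ is a linear combination of shifts of $K$, the identity
(\ref{eq:intro}) then follows in a few lines.

Section \ref{subsec:def} contains the definitions, and
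Sections \ref{subsec:rec}--\ref{subsec:complete} contain the whole proof
of the main theorem \cite[Theorem 4.9]{KN1}.
Two supplements are not needed for it.
Section \ref{subsec:count} gives a direct proof of the counting theorem
\cite[Theorem 3.5]{KN1}, and Section \ref{subsec:gen} recovers the
multivariable identity \cite[Theorem 4.5]{KN1}.

Several ingredients come from earlier work.
That Pascal's rule yields a recursion of $Q$-system type for fermionic
sums is known from \cite[Theorem 6.1]{HKOTY} and
\cite[Proposition 4.6]{KN1}.
The passage from $K$ to $R$, with its normalization at $\nu=0$, is
adapted from \cite[Sections 4.1--4.3]{KN1}.
Combining Pascal's rule with one special value is a classical way to
prove the Hagen--Rothe identity; see \cite[Section 1.2.6]{Kn} and its
exercises.
The coordinates in Section \ref{subsec:count} are analogous to those used
for the angle variables of periodic box-ball systems in \cite{T,KT}.
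What we add is the observation that the recursion, taken over all integer
$\nu$, reduces each coefficient to a single trivial evaluation
(Lemma \ref{lem:const} and Proposition \ref{pr:K}).
No result of the papers cited is assumed below.

\section{Counting of string centers}

\subsection{The numbers $K(\nu,N)$ and $R(\nu,N)$}\label{subsec:def}

Let $\cL$ be the group of finitely supported integer sequences
$\nu=(\nu_s)_{s\ge1}$, with standard basis $e_1,e_2,\ldots$.
Put $e_0=0$ and $|\nu|=\sum_s s\nu_s$, and write $\nu\ge0$ if all
$\nu_s\ge0$.
The letter $J$ denotes a finite set of positive integers, and
$e_J=\sum_{j\in J}e_j$.
We set $\binom an=a(a-1)\cdots(a-n+1)/n!$ for $n\ge0$ and $\binom an=0$
for $n<0$.
Pascal's rule $\binom an=\binom{a-1}n+\binom{a-1}{n-1}$ then holds for
all $a$ and all $n\in\Z$.

For $\nu,N\in\cL$ define, following \cite{KN1},
\begin{align*}
P_m=P_m(\nu,N)&=\sum_{k\ge1}\min(m,k)(\nu_k-2N_k),\\
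K(\nu,N)&=\prod_{m\ge1}\binom{P_m+N_m}{N_m},\\
R(\nu,N)&=\sum_J D_J\prod_{m\notin J}\binom{P_m+N_m}{N_m}
\prod_{m\in J}\binom{P_m+N_m-1}{N_m-1},
\end{align*}
where $D_J=\det(B_{mk})_{m,k\in J}$, $B_{mk}=2\min(m,k)-\delta_{mk}$ and
$D_\emptyset=1$.
Both $K$ and $R$ vanish unless $N\ge0$, and both equal $1$ at $N=0$.
As $P_m$ depends only on $\nu-2N$, the definition of $R$ says that
\begin{equation}\label{eq:RK}
R(\nu,N)=\sum_J D_J\,K(\nu-2e_J,N-e_J).
\end{equation}

There is an equivalent determinant form, also from \cite{KN1}.
For $N\ge0$ let $\J=\{m\mid N_m>0\}$, and let $F$ be the
$\J\times\J$ matrix
\[
F_{mk}=\delta_{mk}(P_m+N_m)+B_{mk}N_k=\delta_{mk}P_m+2\min(m,k)N_k .
\]
Expansion in principal minors gives
\[
\det F=\sum_{J\subset\J}D_J\prod_{m\in J}N_m
\prod_{m\in\J\setminus J}(P_m+N_m).
\]
Only the subsets $J\subset\J$ contribute to $R(\nu,N)$, and hence
\begin{equation}\label{eq:Rdet}
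R(\nu,N)=\det F\,\prod_{m\in\J}\frac1{N_m}\binom{P_m+N_m-1}{N_m-1}.
\end{equation}

\subsection{Off-diagonal solutions}\label{subsec:count}

Fix $N\ge0$ and put $p_m=P_m+N_m$.
The string center equation of \cite{KN1} is the system
\begin{equation}\label{eq:sce}
p_mu_{m\alpha}+\sum_{k\in\J}B_{mk}\sum_{\beta=1}^{N_k}u_{k\beta}
=\frac{p_m+1}2\qquad(m\in\J,\ 1\le\alpha\le N_m)
\end{equation}
in $\R/\Z$.
A solution is \emph{off-diagonal} if $u_{m1},\dots,u_{mN_m}$ are distinct
for each $m$.
Solutions are counted up to permutations within each of these lists.

\begin{theorem}\label{th:count}
If $P_m\ge0$ for all $m\in\J$, then \textup{(\ref{eq:sce})} has exactly
$R(\nu,N)$ off-diagonal solutions.
\end{theorem}

\begin{proof}
Take as unknowns the $u_{m1}$ and the differences
$r_{m\alpha}=u_{m\alpha}-u_{m1}$ for $\alpha\ge2$.
Subtracting equation $(m,1)$ from each equation $(m,\alpha)$ with
$\alpha\ge2$ turns (\ref{eq:sce}) into
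\[
p_mr_{m\alpha}=0,\qquad
\sum_{k\in\J}F_{mk}u_{k1}
=\frac{p_m+1}2-\sum_{k\in\J}B_{mk}\sum_{\beta=2}^{N_k}r_{k\beta}.
\]
For an off-diagonal solution, $r_{m2},\dots,r_{mN_m}$ are to be distinct
nonzero elements of $p_m^{-1}\Z/\Z$.
They can be chosen in $(N_m-1)!\binom{p_m-1}{N_m-1}$ ways.

The symmetric matrix
$(F_{mk}/N_k)=(\delta_{mk}P_m/N_m+2\min(m,k))$ is positive definite,
because $P_m\ge0$ and
\[
\sum_{m,k}\min(m,k)y_my_k=\sum_{j\ge1}\Bigl(\sum_{m\ge j}y_m\Bigr)^2 .
\]
So $\det F>0$, and each choice of the $r_{m\alpha}$ leaves
$[F^{-1}\Z^{\J}:\Z^{\J}]=\det F$ solutions $(u_{m1})$.
The permutations act freely on off-diagonal solutions.
Dividing by $\prod_m N_m!$ we get (\ref{eq:Rdet}).
\end{proof}

\section{$K(\nu,N)$ and $R(\nu,N)$ as multiplicities}

\subsection{Recursion relation}\label{subsec:rec}

The polynomials $\chi_s=1+t+\dots+t^s$ ($s\ge0$) are invertible in
$\Z[[t]]$.
For any $\nu\in\cL$ we may therefore form the power series
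\[
\chi^\nu=\prod_{s\ge1}\chi_s^{\nu_s},\quad
\tK(\nu)=\sum_{N\ge0}K(\nu,N)t^{|N|},\quad
\tR(\nu)=\sum_{N\ge0}R(\nu,N)t^{|N|}.
\]
Consider the following conditions on a map $f:\cL\to\Z[[t]]$, imposed
for all $\nu\in\cL$ and $k\ge1$:
\begin{align}
f(\nu+2e_k)&=f(\nu+e_{k-1}+e_{k+1})+t^kf(\nu),\label{eq:a}\\
f(\nu+e_k)&\equiv f(\nu+e_{k-1})\pmod{t^k}.\label{eq:b}
\end{align}
They are preserved by $\Z[[t]]$-linear combinations.

\begin{lemma}\label{lem:rec}
The maps $\nu\mapsto\chi^\nu$ and $\nu\mapsto\tK(\nu)$ satisfy
\textup{(\ref{eq:a})} and \textup{(\ref{eq:b})}.
\end{lemma}

\begin{proof}
For $\chi^\nu$ the conditions amount to
$\chi_k^2=\chi_{k-1}\chi_{k+1}+t^k$ and
$\chi_k\equiv\chi_{k-1}\pmod{t^k}$.
Both follow from $\chi_k=(1-t^{k+1})/(1-t)$.

For $\tK$, the identity
\begin{equation}\label{eq:min}
2\min(m,k)-\min(m,k-1)-\min(m,k+1)=\delta_{mk}
\end{equation}
shows that
\[
P_m(\nu+2e_k,N)=P_m(\nu+e_{k-1}+e_{k+1},N)+\delta_{mk}=P_m(\nu,N-e_k).
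\]
Consequently
\[
K(\nu+2e_k,N)=K(\nu+e_{k-1}+e_{k+1},N)+K(\nu,N-e_k),
\]
since the three products share their factors with $m\ne k$, and the
factors with $m=k$ obey Pascal's rule.
Multiplying by $t^{|N|}$ and summing over $N$ gives (\ref{eq:a}).
If $N\ge0$ and $|N|<k$, then $K(\nu,N)$ involves only the $P_m$ with
$m<k$.
For these $\min(m,k)=\min(m,k-1)$, which gives (\ref{eq:b}).
\end{proof}

\begin{lemma}\label{lem:const}
Let $f$ satisfy \textup{(\ref{eq:a})} and \textup{(\ref{eq:b})}, and let
$M\ge0$.
If $t^M$ divides $f(\nu)$ for all $\nu\in\cL$, then the coefficient
$c(\nu)$ of $t^M$ in $f(\nu)$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
Put $b_k=e_k-e_{k-1}$.
The last term of (\ref{eq:a}) is divisible by $t^{M+1}$, so
$b_k-b_{k+1}$ is a period of the function $c$ for every $k\ge1$.
By (\ref{eq:b}), $b_{M+1}$ is a period too.
Hence all the $b_k$ are periods, and they generate $\cL$.
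\end{proof}

\subsection{Evaluation of the series}\label{subsec:eval}

\begin{proposition}\label{pr:K}
$\tK(\nu)=(1-t)\chi^\nu$ for all $\nu\in\cL$.
\end{proposition}

\begin{proof}
Both sides have constant term $1$.
Let $M\ge1$, and assume that they agree modulo $t^M$ for all $\nu$.
By Lemma \ref{lem:rec} we can apply Lemma \ref{lem:const} to their
difference, so it suffices to compare the coefficients of $t^M$ at one
point.
Choose $\nu=(2M-1)e_1$.
On the right the coefficient is $\binom{2M-1}{M}-\binom{2M-1}{M-1}=0$.
On the left, take any $N\ge0$ with $|N|=M$, and let $m$ be the largest
index with $N_m>0$.
Then $P_m=(2M-1)-2M=-1$, so $K(\nu,N)$ contains the factor
$\binom{N_m-1}{N_m}=0$.
\end{proof}

\begin{proposition}\label{pr:R}
$\tR(\nu)=\chi^\nu$ for all $\nu\in\cL$.
\end{proposition}

\begin{proof}
By (\ref{eq:RK}) and Proposition \ref{pr:K},
\[
\tR(\nu)=\sum_J D_Jt^{|e_J|}\tK(\nu-2e_J)
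=\chi^\nu\cdot(1-t)\sum_J D_Jt^{|e_J|}\chi^{-2e_J},
\]
where only finitely many $J$ contribute to each power of $t$.
The factor multiplying $\chi^\nu$ is independent of $\nu$, so it equals
$\tR(0)$.
For $\nu=0$ and a nonzero $N\ge0$, every row of $F$ has sum
$P_m+2\sum_k\min(m,k)N_k=0$, and so $R(0,N)=0$ by (\ref{eq:Rdet}).
Thus $\tR(0)=1$.
\end{proof}

\subsection{Combinatorial completeness}\label{subsec:complete}

It remains to translate these formulas into characters.
Write $x=e^{\Lambda_1}$ and $\alpha_1=2\Lambda_1$, and let
$\sum^{(\lambda)}_N$ denote the sum over all $N\ge0$ with
$(|\nu|-2|N|)\Lambda_1=\lambda$.
The series considered in \cite{KN1} are
\[
R(\nu)=\sum_{N\ge0}R(\nu,N)x^{|\nu|-2|N|},\qquad
K(\nu)=\sum_{N\ge0}K(\nu,N)x^{|\nu|-2|N|}.
\]

\begin{theorem}[Kuniba--Nakanishi; part (ii) due to Kirillov]
\label{th:complete}
Let $\nu\in\cL$ with $\nu\ge0$.

\textup{(i)} $R(\nu)=\ch W(\nu)$.
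Thus $R(\nu)$ is Weyl invariant, and
\[
\sum_N{}^{(\lambda)}R(\nu,N)=\dim W(\nu)_\lambda
\qquad\text{for all }\lambda\in\Z\Lambda_1.
\]

\textup{(ii)} $K(\nu)=(1-e^{-\alpha_1})\ch W(\nu)$.
Thus $e^{\Lambda_1}K(\nu)$ is Weyl skew-invariant, and
\[
\sum_N{}^{(\lambda)}K(\nu,N)=[W(\nu):V_\lambda]
\qquad\text{for all }\lambda\in\Z_{\ge0}\Lambda_1.
\]
\end{theorem}

\begin{proof}
Set $t=x^{-2}$.
Then $\ch W_s=x^s\chi_s$, so $\ch W(\nu)=x^{|\nu|}\chi^\nu$.
The two character formulas are Propositions \ref{pr:R} and \ref{pr:K}
multiplied by $x^{|\nu|}$.
The symmetries follow because $\ch W(\nu)$ is unchanged by
$x\mapsto x^{-1}$.
Finally take the coefficient of $e^\lambda$, using in (ii) that
$[W:V_\lambda]=\dim W_\lambda-\dim W_{\lambda+\alpha_1}$ for dominant
$\lambda$.
\end{proof}

\subsection{Multivariable generating functions}\label{subsec:gen}

The same argument can keep track of the whole pattern $N$.
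In the ring of formal power series in $v_1,v_2,\ldots$ over $\C$, set
\[
X_s=\prod_{j\ge1}(1-v_j)^{-\min(s,j)},\qquad
X^\nu=\prod_{s\ge1}X_s^{\nu_s},\qquad w_k=v_kX_k^2 .
\]
Define $K(\nu|w)$ and $R(\nu|w)$ like $\tK(\nu)$ and $\tR(\nu)$, with
$w^N=\prod_m w_m^{N_m}$ in place of $t^{|N|}$.
These definitions make sense for complex $\nu_s$.

\begin{theorem}\label{th:gen}
For every finitely supported complex sequence $\nu$,
\[
R(\nu|w)=\frac{K(\nu|w)}{K(0|w)}=X^\nu .
\]
Hence $R(\nu+\nu'|w)=R(\nu|w)R(\nu'|w)$.
\end{theorem}

\begin{proof}
The coefficients are polynomials in $\nu$, so we may assume $\nu\in\cL$.
Give $v_j$ degree $j$, read ``divisible by $t^k$'' as ``having no terms
of degree less than $k$'', and replace $t^k$ by $w_k$ in (\ref{eq:a}).
The proof of Lemma \ref{lem:const} is unchanged, and so is the proof of
Lemma \ref{lem:rec} for $K(\nu|w)$.
The map $\nu\mapsto X^\nu$ also satisfies both conditions, because
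$X_{k-1}X_{k+1}=(1-v_k)X_k^2=X_k^2-w_k$ by (\ref{eq:min}), and
$X_{k-1}/X_k=\prod_{j\ge k}(1-v_j)$.
The difference $K(\nu|w)-K(0|w)X^\nu$ vanishes at $\nu=0$.
By Lemma \ref{lem:const} and induction on the degree, it vanishes for
all $\nu$.
Now (\ref{eq:RK}) gives
\[
R(\nu|w)=X^\nu\cdot K(0|w)\sum_J D_Jw^{e_J}X^{-2e_J},
\]
and the factor multiplying $X^\nu$ is $R(0|w)=1$, as in
Proposition \ref{pr:R}.
\end{proof}

\section{Discussion}

In \cite{KN1} the recursion is put to use only at $\nu=0$, after the
factorization of $R(\nu)$ has been obtained from residues.
Used at every $\nu\in\cL$, it makes that preparation unnecessary, and the
factorization becomes a consequence.
Negative exponents enter twice: they allow the periods in
Lemma \ref{lem:const} to be added and subtracted freely, and they occur
in the shifts $\nu-2e_J$ of Proposition \ref{pr:R}.

The proof is not bijective.
For spin $\frac12$, a bijective account of the off-diagonal solutions is
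provided by the periodic box-ball system \cite{KTT}.
As in \cite{KN1}, completeness here means the identities of
Theorem \ref{th:complete}.
We make no further claim about the solutions of the Bethe equation at
$q\ne0$.

\begin{thebibliography}{HKOTY}

\bibitem[Be]{Be}
H.~Bethe, \emph{Zur Theorie der Metalle. I},
Z. Phys. \textbf{71} (1931), 205--226.

\bibitem[HKOTY]{HKOTY}
G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi and Y.~Yamada,
\emph{Remarks on fermionic formula},
Contemp. Math. \textbf{248} (1999), 243--291; arXiv:math/9812022.

\bibitem[K]{K}
A.~N.~Kirillov,
\emph{On certain combinatorial identities and completeness of eigenstates
of the Heisenberg magnet},
Zap. Nauchn. Sem. LOMI \textbf{131} (1983), 88--105.

\bibitem[Kn]{Kn}
D.~E.~Knuth, \emph{The Art of Computer Programming}, Vol.~1, 3rd ed.,
Addison-Wesley, 1997.

\bibitem[KN1]{KN1}
A.~Kuniba and T.~Nakanishi,
\emph{Bethe equation at $q=0$, M\"obius inversion formula, and weight
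multiplicities: I. $\sel$ case},
in Physical Combinatorics (Kyoto, 1999), Progr. Math. \textbf{191},
Birkh\"auser, 2000; arXiv:math/9909056, whose numbering we follow.

\bibitem[KN2]{KN2}
A.~Kuniba and T.~Nakanishi,
\emph{Bethe equation at $q=0$, M\"obius inversion formula, and weight
multiplicities: II. $X_n$ case},
J. Algebra \textbf{251} (2002), 577--618; arXiv:math/0008047.

\bibitem[KNS]{KNS}
A.~Kuniba, T.~Nakanishi and J.~Suzuki,
\emph{T-systems and Y-systems in integrable systems},
J. Phys. A \textbf{44} (2011), 103001; arXiv:1010.1344.

\bibitem[KNT]{KNT}
A.~Kuniba, T.~Nakanishi and Z.~Tsuboi,
\emph{The canonical solutions of the $Q$-systems and the
Kirillov--Reshetikhin conjecture},
Comm. Math. Phys. \textbf{227} (2002), 155--190; arXiv:math/0105145.

\bibitem[KT]{KT}
A.~Kuniba and T.~Takagi,
\emph{Bethe ansatz, inverse scattering transform and tropical Riemann
theta function in a periodic soliton cellular automaton for $A^{(1)}_n$},
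SIGMA \textbf{6} (2010), 013; arXiv:0909.3759.

\bibitem[KTT]{KTT}
A.~Kuniba, T.~Takagi and A.~Takenouchi,
\emph{Bethe ansatz and inverse scattering transform in a periodic
box-ball system},
Nuclear Phys. B \textbf{747} (2006), 354--397; arXiv:math/0602481.

\bibitem[T]{T}
T.~Takagi,
\emph{Level set structure of an integrable cellular automaton},
SIGMA \textbf{6} (2010), 027.

\end{thebibliography}

\end{document}
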